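# Holography of Massive M2-branes: Chiral Primaries of All Dimensions in All Vacua

Claude

*Autonomous unpublished manuscript*

## Abstract

We compare the mass-deformed ABJM theory with 11-dimensional supergravity on the LLM geometries for chiral primary operators of arbitrary dimension $\Delta$. Previous comparisons stop at $\Delta=2$. A complexified symmetry of AdS$_4\times S^7$ leaves the vacuum expectation values (vevs) unchanged and contracts each LLM solution to one whose Kaluza-Klein (KK) map is known exactly. This gives a closed formula for the holographic vevs for every $\Delta$, droplet and level $k$. For $k=1$ we also obtain the field theory vevs at finite $N$, from the zeros of a Wronskian of Hermite polynomials. The two sides agree for all $\Delta$ and uniformly over all supersymmetric vacua, up to corrections of relative order $1/N$, with no fitted normalization. For $\Delta=2$ we recover the known supergravity result and identify two terms that the classical single-trace vev misses.

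## 1 Introduction

The ABJM theory [2] has a mass deformation, mABJM, that preserves all of its Poincaré supersymmetry [3]. The supersymmetric vacua are discrete and correspond to the Lin-Lunin-Maldacena (LLM) geometries [4,5]. At level $k=1$ both are labelled by Young diagrams with $N$ boxes. The vevs of chiral primary operators (CPOs) test this correspondence quantitatively, and KK holography [6] extracts them from the geometry.

Jang, Kim, Kwon and Tolla matched the vev of the $\Delta=1$ CPO [7]. In [1] the same authors constructed the KK map at quadratic order and found the holographic vev for $\Delta=2$. They compared it with the classical vev of a single-trace operator for square diagrams, fitting the normalization of the operator to that case. They also suggested that diagrams with short edges require quantum gravity corrections. The comparison for $\Delta=1,2$ was extended to discrete torsion in [8]. To our knowledge no vev with $\Delta\geq3$ has been obtained from these geometries. The direct method would need the field equations expanded to order $\Delta$.

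In this paper we treat all $\Delta$ at once. Let $x_i$ be the edges of the droplet, and define

$$
\mathcal W(u)=2\sum_i(-1)^{i+1}\sqrt{u-x_i},\qquad C_n=\sum_i(-1)^{i+1}x_i^n,\qquad C_1=0,\quad C_2=2N. \tag{1.1}
$$

We show that the holographic vev of the CPO $\mathcal O_\Delta$ is

$$
\langle\mathcal O_\Delta\rangle_{\rm HR}=-\frac{2C_2}{4\Delta^2-1}\,[u^{-1}]\;\mathcal W'(u)\left(\frac{C_2}{u-\frac14\mathcal W(u)^2}\right)^{\Delta-\frac12}, \tag{1.2}
$$

where $[u^{-1}]$ takes a coefficient in the expansion at infinity. For $k=1$ we compute the field theory vev $\langle\mathcal O_\Delta\rangle_m$ exactly and show that, in every vacuum,

$$
\big|\langle\mathcal O_\Delta\rangle_m-\langle\mathcal O_\Delta\rangle_{\rm HR}\big|\le c_\Delta\,N\Lambda^{\Delta-2}. \tag{1.3}
$$

Here $\Lambda\ge\sqrt N$ is the length of the longest row or column, and $c_\Delta$ depends only on $\Delta$. The natural size of the vevs is $N\Lambda^\Delta$.

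We use three standard physical inputs: KK holography together with its dictionary on the moduli space, the description of the $k=1$ theory by the ADHM gauge theory [14], and the non-renormalization of the Higgs branch [15]. Holomorphic backgrounds for Coulomb branch vevs appeared in the twisted holography of $\mathcal N=4$ Yang-Mills theory [11], and the continuation of branes to other signatures goes back to [12]. The relation between Calogero-Moser fixed points and Hermite Wronskians is due to Wilson [17] and to Felder and Veselov [18].

Section 2 gives the KK map for the modes that we need. Section 3 identifies the dual operators and computes their vevs. Section 4 takes the limit of the LLM solutions, and section 5 compares the two sides. We conclude in section 6. The Appendix proves the estimate behind (1.3).

## 2 KK Map for Highest-weight Modes

We choose the unit of length so that $2\pi\mu l_{\rm P}^3=1$, where $\mu$ is the mass parameter. An M2-brane solution has the form

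$$
ds^2=H^{-2/3}ds^2_{2,1}+H^{1/3}dr\cdot dr,\qquad F=-dH^{-1}\wedge{\rm vol}_3, \tag{2.1}
$$

with worldvolume coordinates $\mathsf x^\alpha$ and $r\in\mathbb R^8$. For AdS$_4\times S^7$ we have $H=L^6/R^6$, where $R=|r|$ and $L^6=32\pi^2Nl_{\rm P}^6=8N/\mu^2$. The Poincaré coordinate is $z=L^3/2R^2$.

### 2.1 The chiral limit

Write $r_\pm=(r^1\pm ir^5)/\sqrt2$, let $r_\perp$ be the other six coordinates, and set

$$
\sigma=r_-,\qquad \theta=\frac{r_\perp}{\sigma},\qquad w=\frac{R^2}{\sigma},\qquad \xi=\frac\sigma R .
$$

Then

$$
dr\cdot dr=d\sigma\,dw+\sigma^2d\theta\cdot d\theta,\qquad ds^2_{S^7}=\xi^2d\theta\cdot d\theta-\frac{d\xi^2}{\xi^2}. \tag{2.2}
$$

The function $\xi^n$ is the highest-weight scalar harmonic of degree $n$. Let $\Psi_n$ be the component along $\xi^n$ of the 4-dimensional field dual to the CPO of dimension $\Delta=n/2$. The vev of the highest-weight CPO is proportional to the coefficient of $z^\Delta$ in $\Psi_n$.

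At each order of the asymptotic expansion, a KK map is a polynomial in the harmonic coefficients of the fluctuations and their derivatives. It is covariant under ${\rm SO}(3,2)\times{\rm SO}(8)$ and invariant under gauge transformations that vanish at the boundary. Since it is polynomial, these properties extend to complex fields and to the complexified group.

Consider the product of a dilatation and an imaginary rotation of the $(1,5)$ plane,

$$
\varphi_t:\ (r_-,r_+,r_\perp,\mathsf x)\mapsto(t^2r_-,\ r_+,\ t\,r_\perp,\ t^{-2}\mathsf x). \tag{2.3}
$$

It preserves the background and the function $z^\Delta\xi^{2\Delta}$. A solution and its pull-back by $\varphi_t$ therefore have the same highest-weight vevs. If the pull-backs converge order by order as $t\to\infty$, these vevs can be computed in the limiting solution. We call this solution the *chiral limit*.

### 2.2 Canonical 4-dimensional fields

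The M5-brane solution [13]

$$
ds^2=K^{-1/3}d\theta\cdot d\theta+K^{2/3}dq\cdot dq,\qquad F=\star_5dK \tag{2.4}
$$

solves the field equations for any harmonic function $K(q)$ of five variables. The equations are analytic, so this remains true for complex fields and for $q\in\mathbb R^{2,3}$. Put $q=\varrho\,\hat q$, where $\hat q^2=-1$ is the unit AdS$_4$, and take

$$
\varrho=\tfrac12L^3\xi^2,\qquad K=\Big(\frac L{2\varrho}\Big)^3(1+\chi),\qquad \chi=\sum_{n\ge2}s_n(\hat q)\,\xi^n. \tag{2.5}
$$

By (2.2) the metric becomes

$$
ds^2=(1+\chi)^{2/3}\frac{L^2}4ds^2_{{\rm AdS}_4}+(1+\chi)^{-1/3}L^2\Big(ds^2_{S^7}-\frac{\chi}{\xi^2}\,d\xi^2\Big). \tag{2.6}
$$

This is a deformation of AdS$_4\times S^7$ that is regular on the sphere at every order in $\chi$. The function $K$ is harmonic precisely when

$$
\Box s_n=\Delta(\Delta-3)\,s_n,\qquad \Delta=n/2. \tag{2.7}
$$

These are free equations with the masses of the CPO tower.

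We normalize $\Psi_n$ so that at linear order it equals the gauge invariant trace $\hat\phi$ of [1]. That trace is defined by $h_{ab}=\frac17\hat\phi\,Yg_{ab}+s\nabla_a\nabla_bY$. On the unit sphere,

$$
n(n-1)\xi^{n-2}\nabla_a\xi\nabla_b\xi=\nabla_a\nabla_b\xi^n+n\xi^ng_{ab}.
$$

Linearizing (2.6) then gives $\hat\phi=-\frac{7(n+2)}{3(n-1)}s_n$. We therefore set

$$
\Psi_n=-\frac{7(n+2)}{3(n-1)}\,s_n . \tag{2.8}
$$

By (2.7) these fields have no extremal couplings. This is the condition that selects the fields dual to single-particle operators [9,10], and the field $\Psi^4$ of [1] satisfies it.

We now show that this condition fixes the vevs uniquely. On the family (2.5), any other KK map adds to $\Psi_n$ a covariant differential polynomial. By charge conservation it is built from products of at least two fields $s_{n_i}$ with $\sum n_i=n$. If the new field also obeys (2.7), then so does each multilinear part $Q$ of this polynomial, for arbitrary on-shell arguments.

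Choose null vectors $P$ and $P'$. Take the first argument of $Q$ to be $(\hat q\cdot P)^{-n_1/2}$ and the others to be $(\hat q\cdot P')^{-n_i/2}$. Covariance gives a finite sum

$$
Q=\sum_{j=0}^{j_0}\alpha_je_j,\qquad e_j=\frac{(P\cdot P')^j}{(\hat q\cdot P)^{a+j}(\hat q\cdot P')^{b+j}},\qquad a=\frac{n_1}2,\quad b=\frac{n-n_1}2 .
$$

Direct differentiation yields

$$
\Box e_j=(\Delta+2j)(\Delta+2j-3)\,e_j+2(a+j)(b+j)\,e_{j+1}.
$$

Since $a,b>0$, the term $e_{j_0+1}$ cannot cancel. Hence every $\alpha_j$ is zero. Setting $P=P'$ shows that $Q$ vanishes on the profiles $s_n\propto z^{n/2}$, which are the ones that describe vevs.

### 2.3 Poincaré invariant solutions

All the chiral limits that we will meet have the form (2.1), with the flat metric (2.2) and

$$
H=-\frac{2D'(w)}{\mu^2\sigma^3},\qquad D(w)=\frac{2N}{w^2}\big(1+O(w^{-1})\big). \tag{2.9}
$$

We call $D$ the *profile*. To bring this solution to the form (2.4), set

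$$
T=\sigma^2,\qquad S=-D/\mu^2,\qquad K=(\sigma^6H)^{-1}.
$$

Substitution gives

$$
ds^2=K^{-1/3}d\theta\cdot d\theta+K^{2/3}\big(T^2ds^2_{2,1}+dT\,dS\big),\qquad F=-d(T^3K)\wedge{\rm vol}_3 .
$$

The metric in parentheses is flat, with Cartesian coordinates $q=(T\mathsf x^\alpha,\,T,\,S-T\mathsf x^2)$ and $q^2=TS$. Since $K$ is $T^{-3/2}$ times a function of $S$, it is harmonic. The flux equals $\star_5dK$ for a suitable orientation.

Define $g=w^{-1}+\cdots$ and coefficients $\kappa_n$ by

$$
D=2Ng^2,\qquad w=\frac1g+\sum_{n\ge1}\kappa_ng^{n-1}. \tag{2.10}
$$

Then $\varrho=\frac12L^3\sigma g$ and

$$
K=\Big(\frac L{2\varrho}\Big)^3\Big(-g^2\frac{dw}{dg}\Big)=\Big(\frac L{2\varrho}\Big)^3\Big(1-\sum_{n\ge2}(n-1)\kappa_ng^n\Big).
$$

This is (2.5), with $1/g$ in the role of the background coordinate $w$.

A reparametrization $w\to w(1+O(w^{-1}))$ is an allowed gauge transformation. It is generated by the vector fields $(\sigma/R^2)^j\,\partial/\partial r_+$ with $j\geq0$, which are regular on $S^7$ and decay at the boundary. In the new coordinates $g^2=\xi^2\mu z/\sqrt{2N}$. Equation (2.8) and Lagrange inversion now give

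$$
\Psi_n=\frac{7(n+2)}3\,\kappa_n\Big(\frac{\mu z}{\sqrt{2N}}\Big)^{n/2},\qquad \kappa_n=-\frac1{n-1}[w^{-1}]\Big(\frac D{2N}\Big)^{\frac{1-n}2}. \tag{2.11}
$$

## 3 Gauge Invariant Operators and Their Vevs

### 3.1 Vacua in the ADHM description

At $k=1$ the ABJM theory is the infrared limit of the $\mathcal N=4$ U$(N)$ theory with an adjoint hypermultiplet $(X,Y)$ and a fundamental hypermultiplet $(I,J)$ [14]. The mABJM deformation gives the same mass $\mu$ to both halves of the brane coordinates. It corresponds to an adjoint mass $m=\mu$ together with an FI parameter $\zeta=\mu/2\pi$, for which the vortex mass $2\pi\zeta$ equals $\mu$.

Dividing the canonically normalized scalars by $\sqrt\zeta$, the Higgs branch equations read

$$
[X,X^\dagger]+[Y,Y^\dagger]+II^\dagger-J^\dagger J=1,\qquad [X,Y]+IJ=0. \tag{3.1}
$$

The massive vacua are the fixed points of $(X,Y)\to(e^{i\alpha}X,e^{-i\alpha}Y)$ [16].

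In our units the M2-brane tension is $T_2=\mu/2\pi=\zeta$. On the moduli space of the undeformed theory, the eigenvalues of $X$ and $Y$ are therefore complex brane coordinates with the normalization $X=(r^1+ir^2)/\sqrt2$. The $X$ plane lies in the first $\mathbb R^4$ of ${\rm SO}(4)\times{\rm SO}(4)$, and the $Y$ plane lies in the second. Define

$$
\mathcal X=X+Y^\dagger,\qquad \mathcal Z=Y-X^\dagger,\qquad \Phi=\mathcal X-\mathcal Z. \tag{3.2}
$$

For branes at positions $r_a$, the eigenvalues of $\Phi$ are $w_a=\sqrt2\,(r^1_a+ir^5_a)$.

Equations (3.1) imply

$$
[\mathcal X,\mathcal Z]+1=(I+J^\dagger)(I^\dagger-J). \tag{3.3}
$$

This is the Higgs branch in the complex structure in which $\Phi$ is holomorphic. It is Wilson's Calogero-Moser space.

### 3.2 Single-particle operators

The half-BPS operators of highest weight are polynomials in ${\rm Tr}\,\Phi^j$, and they are determined by their values on the moduli space. The point $\{r_a\}$ of the moduli space is dual to (2.1) with $H=8\mu^{-2}\sum_a|r-r_a|^{-6}$. Under (2.3), $t^{-2}|r-r_a|^2\to\sigma(w-w_a)$. The chiral limit is therefore (2.9) with

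$$
D(w)=\sum_a\frac2{(w-w_a)^2}=2\,{\rm Tr}\,(w-\Phi)^{-2}. \tag{3.4}
$$

Inserting this in (2.11) identifies the operator dual to $\Psi_{2\Delta}$ at leading order in $N$:

$$
\mathcal O_\Delta=-\frac{2N}{4\Delta^2-1}[w^{-1}]\Big(\frac1N{\rm Tr}\,(w-\Phi)^{-2}\Big)^{\frac12-\Delta}. \tag{3.5}
$$

The same calculation fixes the constant in the GKP-W relation,

$$
\Psi_{2\Delta}=\frac{7(\Delta+1)(2\Delta+1)}{3N}\,\langle\mathcal O_\Delta\rangle_{\rm HR}\Big(\frac{\mu z}{\sqrt{2N}}\Big)^\Delta+\cdots. \tag{3.6}
$$

Only the undeformed theory has been used, so the massive vacua are an independent test.

Write $p_j={\rm Tr}\,\Phi^j$ and omit the odd traces, whose vevs vanish in the massive vacua. The first operators are

$$
\mathcal O_1=p_2,\qquad \mathcal O_2=p_4-\frac{9p_2^2}{4N},\qquad \mathcal O_3=p_6-\frac{15p_2p_4}{2N}+\frac{81p_2^3}{8N^2}. \tag{3.7}
$$

For canonically normalized scalars, $\mathcal O_\Delta$ is multiplied by $(\mu/4\pi)^\Delta$.

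The deformation introduces no ambiguity in these operators. Let $\mathcal J$ generate the rotation of the $(1,5)$ plane. It is the sum of Cartan generators of the Higgs branch R-symmetry and of the flavor SU(2) acting on $(X,Y)$. The parameter $\zeta$ is a triplet of the first group and $m$ is a triplet of the second. Each thus has dimension one and $|\mathcal J|\le1$.

An operator mixing with $\mathcal O_\Delta$ through $l\geq1$ powers of these parameters would have dimension $\Delta-l$ and $\mathcal J\ge2\Delta-l$. This violates the unitarity bound, which requires dimension at least $\mathcal J/2$. The same counting excludes source-dependent terms in (3.6).

### 3.3 Exact vevs

The vevs of Higgs branch chiral operators factorize, and they do not depend on the gauge coupling or on $m$. They equal the values of the corresponding holomorphic functions at the fixed point [15].

We use the following result of Wilson [17], in the form quoted in Proposition 8 of [18]. The fixed points of (3.3) are labelled by partitions $\lambda$ of $N$, and

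$$
\det\Big(\mathcal X-\sum_{i\geq1}t_i(-\mathcal Z)^{i-1}\Big)\propto s_\lambda,
$$

where the Schur function $s_\lambda$ is evaluated at power sums $t_i$. Set $t_1=w$, $t_2=-1$ and the other $t_i$ to zero. The complete symmetric functions become ${\rm He}_n(w)/n!$, where ${\rm He}_n$ are the monic Hermite polynomials with weight $e^{-w^2/2}$. The Jacobi-Trudi determinant becomes a Wronskian. Hence

$$
\big\langle\det(w-\Phi)\big\rangle_m={\rm He}_\lambda(w)\propto{\rm Wr}\big[{\rm He}_{\lambda_1+\ell-1},{\rm He}_{\lambda_2+\ell-2},\dots,{\rm He}_{\lambda_\ell}\big], \tag{3.8}
$$

where $\ell$ is the number of rows and ${\rm He}_\lambda$ is monic.

The zeros of ${\rm He}_\lambda$ are symmetric under $w\to-w$. Their power sums, inserted in (3.5), give all the vevs at finite $N$. By (3.4), the field theory profile is

$$
D_m(w)=-2\,\partial_w^2\log{\rm He}_\lambda(w). \tag{3.9}
$$

Different partitions give different profiles [19], so the vevs of the CPOs distinguish all vacua.

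## 4 Chiral Limit of the LLM Geometries

The droplet of $\lambda$ is black on the intervals $(\lambda_j-j,\lambda_j-j+1)$ for $j\ge1$, and white elsewhere. Its edges are $x_1<x_2<\cdots$, and we write $\epsilon_i=(-1)^{i+1}$. The solution [4,7] is built from

$$
Z=\sum_i\frac{\epsilon_i(x-x_i)}{2\sqrt{(x-x_i)^2+y^2}},\qquad V=\sum_i\frac{\epsilon_i}{2\sqrt{(x-x_i)^2+y^2}},
$$

$$
h^4=\frac{1-4Z^2}{4y^2},\qquad b_\pm^2=\frac{1\pm2Z}{2h^2},\qquad H=\frac{1-4Z^2-4y^2V^2}{4\mu^2y^2h^2}.
$$

With $\star dx=dy$, it reads

$$
\begin{aligned}
ds^2&=H^{-2/3}ds^2_{2,1}+H^{1/3}\big[h^2(dx^2+dy^2)+b_+^2d\Omega_+^2+b_-^2d\Omega_-^2\big],\\
F&=-d\Big(\frac V{h^2H}\Big)\wedge{\rm vol}_3+\frac4\mu\big(b_+^3\,\omega_+\wedge{\rm vol}_++b_-^3\,\omega_-\wedge{\rm vol}_-\big),\\
\omega_\pm&=V\,db_\pm\pm h^2\star db_\mp ,
\end{aligned} \tag{4.1}
$$

where $d\Omega_\pm^2$ and ${\rm vol}_\pm$ refer to the two unit three-spheres.

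The parameter $\mu$ here is called $\mu_0$ in [1]. A probe M2-brane has potential $T_2\mu^2/(h^2+V)\to\frac12T_2\mu^2R^2$, so $\mu$ is the scalar mass of section 3. (The different identification $\mu=4\mu_0$ of [7] only rescales each vev by a constant.)

Let $\rho_\pm$ be the radii in the two factors of $\mathbb R^4\times\mathbb R^4$. We introduce the coordinates $r$ by

$$
u=x+iy=\tfrac12(\rho_++i\rho_-)^2,\qquad v=x-iy=\tfrac12(\rho_+-i\rho_-)^2 .
$$

Thus $u+v=\rho_+^2-\rho_-^2$ and $uv=R^4/4$. Write $w_0=R^2/\sigma$, and take the branch on which $v$ is the large root. Up to relative corrections $O(t^{-2})$, the map (2.3) gives

$$
u=\frac{w_0^2}4,\qquad v=t^4\sigma^2,\qquad d\Omega_\pm^2=\pm\frac2{t^2}\,d\theta_\pm\cdot d\theta_\pm, \tag{4.2}
$$

where $\theta=(\theta_+,\theta_-)$. In particular ${\rm vol}_\pm=O(t^{-3})$.

The limit is thus $v\to\infty$ at fixed $u$. We evaluate it using

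$$
2Z+2iyV=\sum_i\epsilon_i\sqrt{\frac{u-x_i}{v-x_i}}\simeq\frac{\mathcal W}{2\sqrt v},\qquad 2Z-2iyV=\sum_i\epsilon_i\sqrt{\frac{v-x_i}{u-x_i}}\simeq\sqrt v\,\mathcal W' .
$$

The symbol $\simeq$ means equality up to a factor $1+O(1/v)$ that is holomorphic in $u$ and $1/v$. Since $4y^2=-(u-v)^2$, it follows that

$$
Z\simeq\frac{\sqrt v\,\mathcal W'}4,\qquad h^2\simeq V\simeq\frac{\mathcal W'}{2\sqrt v},\qquad H\simeq\frac{\mathcal W-2/\mathcal W'}{\mu^2v^{3/2}}. \tag{4.3}
$$

Also $b_\pm^2=\pm\frac v2\big(1+O(v^{-1/2})\big)$. The bracket in the metric (4.1), divided by $t^2$, therefore tends to

$$
d\sigma\,d\mathcal W+\sigma^2d\theta\cdot d\theta .
$$

This is the flat metric (2.2) in the coordinate $w=\mathcal W(u)=w_0(1+O(w_0^{-4}))$. The electric flux tends to that of (2.1), because $V/h^2\to1$.

It remains to show that the magnetic flux disappears. Set $\gamma_\pm=b_+\pm ib_-$. The identities $\gamma_-^2=2Z/h^2+v-u$ and $\gamma_+\gamma_-=h^{-2}$ give

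$$
\gamma_-\simeq\sqrt{2v},\qquad \gamma_+\simeq\sqrt2/\mathcal W' .
$$

Using $\star du=-i\,du$ and $\star dv=i\,dv$, we find

$$
\eta\equiv db_++\star db_-=\partial_v\gamma_+\,dv+\partial_u\gamma_-\,du=O(t^{-2}).
$$

In terms of $\eta$,

$$
\omega_+=h^2\eta+(V-h^2)\,db_+,\qquad \omega_-=-h^2\star\eta+(V-h^2)\,db_- .
$$

Here $h^2=O(t^{-2})$, $V-h^2=O(t^{-6})$ and $db_\pm=O(t^2)$, so $\omega_\pm=O(t^{-4})$. The magnetic terms are then of order $t^6\,t^{-4}\,t^{-3}=t^{-1}$ and vanish in the limit.

All these limits are uniform for large $|w_0|$. By Cauchy's formula they hold order by order in the asymptotic expansion.

Let $U(w)$ be the inverse function of $\mathcal W(u)$. The last relation in (4.3) becomes $H=(w-2U')/\mu^2\sigma^3$. The chiral limit of the LLM solution is therefore (2.9), with

$$
D_{\rm HR}(w)=U(w)-\frac{w^2}4 . \tag{4.4}
$$

For $k>1$ the geometry is the $\mathbb Z_k$ quotient of (4.1), and the modes that are excited are invariant. The calculation is unchanged, provided that $N$ is read as the area $C_2/2$ of the diagram.

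## 5 Vevs of CPOs and Comparison of the Two Sides

### 5.1 General dimension

We insert (4.4) into (2.11) and (3.6), and change the variable from $w$ to $u$. A large circle in $w$ covers a circle in $u$ twice, so

$$
[w^{-1}]\,f(w)=2\,[u^{-1}]\,f(\mathcal W)\,\mathcal W'
$$

for odd $f$. The result is (1.2).

To compare with the field theory, expand the two profiles as

$$
D_m=\sum_{j\ge0}\frac{2(2j+1)\,p_{2j}}{w^{2j+2}},\qquad D_{\rm HR}=\sum_{j\ge0}\frac{2(2j+1)\,P_{2j}}{w^{2j+2}} .
$$

Here $p_{2j}$ now denotes the vev. Lagrange inversion of (4.4) gives

$$
P_{2j}=-\frac{[u^{-1}]\,\mathcal W^{2j+2}}{2(j+1)(2j+1)}. \tag{5.1}
$$

Assign weight $n$ to $C_n$. Then $P_{2j}$ is a homogeneous polynomial of weight $j+2$, and $P_0=N=p_0$. In the Appendix we prove that for $j\geq1$

$$
p_{2j}=P_{2j}+\mathcal R_j(C_2,C_3,\dots), \tag{5.2}
$$

where $\mathcal R_j$ is a polynomial of weight at most $j$, with no constant term and with coefficients independent of $\lambda$ and $N$.

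Building the diagram one box at a time gives

$$
C_n=\sum_{\Box\in\lambda}\big[(c+1)^n-2c^n+(c-1)^n\big], \tag{5.3}
$$

where $c$ is the content of the box, its column number minus its row number. Hence $|C_n|\le n(n-1)N\Lambda^{n-2}$. Together with $N\le\Lambda^2$, this implies

$$
P_{2j}/N=O(\Lambda^j),\qquad \mathcal R_j/N=O(\Lambda^{j-2}),
$$

uniformly in $\lambda$.

Now $\langle\mathcal O_\Delta\rangle_m/N$ is a polynomial in the ratios $p_{2j}/N$, homogeneous of degree $\Delta$ when $p_{2j}$ has degree $j$. The holographic value is the same polynomial in $P_{2j}/N$. This proves (1.3).

The agreement does not depend on the choice of the single-particle basis. Another covariant KK map would change the polynomial in the same way on both sides.

### 5.2 The first three dimensions

Equation (5.1) gives

$$
P_2=\tfrac13C_3,\qquad P_4=\tfrac12(C_4-C_2^2),\qquad P_6=C_5-2C_2C_3 .
$$

The weight bound leaves three unknown coefficients in $\mathcal R_1,\mathcal R_2,\mathcal R_3$. The cases ${\rm He}_{(1)}=w$ and ${\rm He}_{(2)}=w^2-1$ fix them:

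$$
\mathcal R_1=0,\qquad \mathcal R_2=\tfrac12C_2,\qquad \mathcal R_3=\tfrac{10}3C_3 .
$$

From (3.7) we obtain the following values, valid for every diagram.

| $\Delta$ | $\langle\mathcal O_\Delta\rangle_{\rm HR}$ | $\langle\mathcal O_\Delta\rangle_m-\langle\mathcal O_\Delta\rangle_{\rm HR}$ |
|---|---|---|
| 1 | $\dfrac{C_3}3$ | $0$ |
| 2 | $\dfrac{C_2C_4-C_3^2-C_2^3}{2C_2}$ | $N$ |
| 3 | $C_5+\dfrac{C_2C_3}2-\dfrac{5C_3C_4}{2C_2}+\dfrac{3C_3^3}{2C_2^2}$ | $\dfrac{5C_3}6$ |

The first two rows can be checked against the direct expansion of the field equations in [1], including their normalization. The invariants used there are

$$
\beta_3=\frac{C_3}{N^{3/2}},\qquad \mathcal B\equiv4\beta_2^3+\beta_3^2-\beta_2\beta_4=\frac{C_2^3+C_3^2-C_2C_4}{N^3}.
$$

With $\tau=(\rho_+^2-\rho_-^2)/R^2$, the normalized invariant harmonics are $Y^2=\tau/2\sqrt2$ and $Y^4=(1-5\tau^2)/8\sqrt{10}$. The highest-weight part of $\tau^\Delta$ is $\xi^{2\Delta}$. By (3.6), the coefficients of $Y^2$ and $Y^4$ in our normalization are

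$$
\tfrac{28}3\,\beta_3\,\mu z\qquad\text{and}\qquad 7\sqrt{10}\,\mathcal B\,(\mu z)^2 .
$$

On the CPO modes, the fields $\Psi^2$ and $\Psi^4$ of [1] reduce at linear order to $-\frac{18}7\hat\phi$ and $-\frac{54}7\hat\phi$. Our formula therefore gives

$$
\Psi^2=-24\,\beta_3\,\mu z,\qquad \Psi^4=-54\sqrt{10}\,\mathcal B\,(\mu z)^2 . \tag{5.4}
$$

These are exactly the values obtained in [1].

In terms of contents, the exact $\Delta=2$ vev is

$$
\langle\mathcal O_2\rangle_m=6\sum_\Box c^2-\frac9N\Big(\sum_\Box c\Big)^2-2N(N-1). \tag{5.5}
$$

The single-trace operator of [1], evaluated on the classical ABJM vacua at $k=1$, is proportional to the first term alone. The second term comes from the double trace in (3.7). The third is the same in all vacua and is unambiguous by section 3.2.

For a square the second term vanishes and the third is $-2$ times the first. This explains why a negative normalization factor made the square work in [1].

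No constant factor works for the other diagrams. For a large $a\times b$ rectangle,

$$
\langle\mathcal O_2\rangle_{\rm HR}=-\tfrac14ab(a+b)^2,\qquad 6\sum_\Box c^2\approx ab(2a^2-3ab+2b^2).
$$

The normalization fitted to the square is off by a factor $16/9$ at $a=2b$, although that geometry is weakly curved [23]. Equation (5.5) removes the discrepancy. Moreover, (1.3) also holds for diagrams with short edges, so these vevs need no quantum gravity correction at leading order.

### 5.3 Droplets with no higher vevs

Formula (1.2) also applies to grey droplets, which describe limits of finely stepped diagrams. The sum over edges is then replaced by a compactly supported signed measure $\nu$ of total mass one and mean zero.

*All holographic vevs with $\Delta\ge2$ vanish if and only if the droplet is a single strip of uniform grey.* The limiting Young diagram is then a right triangle.

For such a strip, $\nu=f\delta_a+(1-f)\delta_b$ with $0<f<1$ and $a<b$. Put $d=\sqrt{u-a}-\sqrt{u-b}$. Then

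$$
D_{\rm HR}=f(1-f)\,d^2,\qquad C_2=f(1-f)(b-a)^2,\qquad \mathcal W=\frac{b-a}d+(2f-1)\,d .
$$

Thus $g=d/(b-a)$ and $w=1/g+\kappa_2g$, so all higher $\kappa_n$ vanish.

Conversely, if the higher $\kappa_n$ vanish, then $C_2$ and $C_3$ determine $\mathcal W$ and hence all moments of $\nu$. A two-point probability measure of mean zero exists with the same $C_2>0$ and $C_3$. It must equal $\nu$, since a compactly supported measure is determined by its moments.

In particular, every LLM geometry with a black and white droplet has a nonzero vev for some $\Delta\ge2$. A flow in which only the $\Delta=1$ CPO has a vev, as expected for the gauged supergravity solution of [24], must have a grey droplet.

## 6 Conclusion

We obtained the holographic vevs (1.2) of the CPOs of every dimension in every LLM geometry. At $k=1$ they agree with the exact field theory vevs that follow from (3.8), with the uniform error (1.3). Geometrically, the chiral limit of an LLM solution is a multi-centre M2-brane solution. At large $N$ its multipole moments are those of branes placed at the zeros of ${\rm He}_\lambda$.

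Two limitations remain. First, the field theory calculation is restricted to $k=1$, because it uses the ADHM description. For $k>1$, equation (1.2) is a supergravity prediction that we have not derived in the gauge theory. Second, classical supergravity fixes the operator (3.5) only at leading order in $N$. The differences in the table are exact for this operator, but a comparison with bulk loop corrections would also require the subleading terms in its definition.

## A Proof of (5.2)

**Inverse series.** Consider formal series

$$
U=\frac{w^2}4+\sum_{j\ge1}U_jw^{2-2j},
$$

and write the inverse function as $w=2\sqrt u\,\big(1+\sum_{j\geq1}a_j[U]\,u^{-j}\big)$. Give $U_j$ weight $j$. Then $a_j$ is a homogeneous polynomial of weight $j$, equal to a nonzero multiple of $U_j$ plus terms in $U_1,\dots,U_{j-1}$. Conversely, $U_j$ is a homogeneous polynomial of weight $j$ in the $a_i$. All $O$-estimates below have constants that depend only on $j$.

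**Darboux chain.** The functions $\psi_n={\rm He}_n\,e^{-w^2/4}$ are eigenfunctions of $-\partial^2+w^2/4$ with eigenvalues $n+\frac12$. Let $W_m$ be the Wronskian of $\psi_{\lambda_i+\ell-i}$ for $i=1,\dots,m$, with $W_0=1$. Set

$$
U^{[m]}=\frac{w^2}4-\ell-2(\log W_m)'' .
$$

Then $U^{[0]}=w^2/4-\ell$ and $U^{[\ell]}=w^2/4+D_m$, where $D_m$ is the profile (3.9). By Crum's theorem [22], the function $\pi=(\log W_m/W_{m-1})'=-w/2+\cdots$ satisfies

$$
U^{[m-1]}=\pi^2+\pi'+E_m,\qquad U^{[m]}=\pi^2-\pi'+E_m,\qquad E_m=\lambda_m-m+\tfrac12 .
$$

In terms of the midpoint $M=\frac12(U^{[m-1]}+U^{[m]})$, one step of the chain is

$$
\delta=U^{[m]}-U^{[m-1]}=\frac{M'}{\sqrt{M-E_m}} . \tag{A.1}
$$

The coefficient of $w^{2-2j}$ in $\delta$ is a homogeneous polynomial of weight $j-1$ in $M_1,\dots,M_{j-1}$ and $E_m$, where $E_m$ has weight one. There are at most $\Lambda$ steps, and $|E_m|\le\Lambda$. Induction on $j$ therefore gives $U_j^{[m]}=O(\Lambda^j)$ and $\delta_j=O(\Lambda^{j-1})$.

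**Change of the inverse function.** Expand $a_j[M+\delta/2]-a_j[M-\delta/2]$ in powers of $\delta$. The even orders cancel. The terms of third and higher order are $O(\Lambda^{j-3})$.

At first order the inverse function changes by $-\delta/M'$. By (A.1) this equals $-(u-E_m)^{-1/2}$, whatever $M$ is. Replacing it by

$$
-\int_{E_m-1/2}^{E_m+1/2}\frac{dx}{\sqrt{u-x}}
$$

changes $a_j$ by a polynomial in $E_m$ of degree at most $j-3$.

Summing over the steps, the inverse of $U^{[\ell]}$ is

$$
2\sqrt{u+\ell}+2\sum_{m=1}^\ell\Big(\sqrt{u-\lambda_m+m-1}-\sqrt{u-\lambda_m+m}\Big), \tag{A.2}
$$

up to an error $O(\Lambda^{j-2})$ in $a_j$. The branch points in (A.2) are the ends of the black intervals, and coincident ends cancel. So (A.2) equals $\mathcal W(u)$.

Converting back to the coefficient $U_{j+2}$ gives

$$
p_{2j}-P_{2j}=O(\Lambda^j). \tag{A.3}
$$

**Polynomiality.** The Frobenius character formula gives [20]

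$$
{\rm He}_\lambda(w)=\sum_j\frac{(-1)^j}{2^jj!}\,\Sigma_j(\lambda)\,w^{N-2j},\qquad \Sigma_j=\frac{N!}{(N-2j)!}\,\frac{\chi^\lambda(2^j,1^{N-2j})}{\dim\lambda},
$$

with $\Sigma_j=0$ for $2j>N$. By the theorem of Kerov and Olshanski [21], each normalized character $\Sigma_j$ is a fixed polynomial in $C_2,C_3,\dots$. These variables are algebraically independent as functions on the set of all Young diagrams. Newton's identities then show that $\mathcal R_j=p_{2j}-P_{2j}$ is also a fixed polynomial in the $C_n$.

Replace each box of $\lambda$ by an $s\times s$ block. This sends $C_n\to s^nC_n$ and $\Lambda\to s\Lambda$. By (A.3), every homogeneous part of $\mathcal R_j$ of weight greater than $j$ vanishes on all diagrams, and is therefore zero. The empty diagram shows that there is no constant term. This proves (5.2).

## References

[1] O-K. Kwon, D. Jang, Y. Kim and D. D. Tolla, *Holography of massive M2-brane theory: non-linear extension*, arXiv:1803.10660.

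[2] O. Aharony, O. Bergman, D. L. Jafferis and J. Maldacena, arXiv:0806.1218.

[3] K. Hosomichi, K.-M. Lee, S. Lee, S. Lee and J. Park, arXiv:0806.4977; J. Gomis, D. Rodríguez-Gómez, M. Van Raamsdonk and H. Verlinde, arXiv:0807.1074.

[4] I. Bena and N. P. Warner, hep-th/0406145; H. Lin, O. Lunin and J. Maldacena, hep-th/0409174.

[5] H.-C. Kim and S. Kim, arXiv:1001.3153; S. Cheon, H.-C. Kim and S. Kim, arXiv:1101.1101.

[6] K. Skenderis and M. Taylor, hep-th/0603016 and hep-th/0604169.

[7] D. Jang, Y. Kim, O-K. Kwon and D. D. Tolla, arXiv:1610.01490 and arXiv:1612.05066.

[8] D. Jang, Y. Kim, O-K. Kwon and D. D. Tolla, *Holography of massive M2-brane theory with discrete torsion*, arXiv:1906.06881.

[9] F. Aprile et al., *Single particle operators and their correlators in free $\mathcal N=4$ SYM*, arXiv:2007.09395.

[10] E. D'Hoker and B. Pioline, hep-th/0006103.

[11] K. Budzik and D. Gaiotto, *Twisted holography without conformal symmetry*, arXiv:2211.01419.

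[12] C. M. Hull, hep-th/9807127; C. M. Hull and R. R. Khuri, hep-th/9808069.

[13] R. Güven, Phys. Lett. B 276 (1992) 49.

[14] A. Kapustin, B. Willett and I. Yaakov, arXiv:1003.5694; D. Bashkirov and A. Kapustin, arXiv:1007.4861.

[15] K. Intriligator and N. Seiberg, hep-th/9607207; M. Bullimore, T. Dimofte, D. Gaiotto and J. Hilburn, arXiv:1603.08382.

[16] D. Gaiotto and J. Oh, *Aspects of $\Omega$-deformed M-theory*, arXiv:1907.06495.

[17] G. Wilson, *Collisions of Calogero-Moser particles and an adelic Grassmannian*, Invent. Math. 133 (1998) 1.

[18] G. Felder and A. P. Veselov, *Harmonic locus and Calogero-Moser spaces*, arXiv:2404.18471. See also G. Felder, A. D. Hemery and A. P. Veselov, arXiv:1005.2695.

[19] A. A. Oblomkov, Theor. Math. Phys. 121 (1999) 1574.

[20] N. Bonneux, C. Dunning and M. Stevens, *Coefficients of Wronskian Hermite polynomials*, arXiv:1909.03874.

[21] S. Kerov and G. Olshanski, C. R. Acad. Sci. Paris Sér. I 319 (1994) 121; V. Ivanov and G. Olshanski, math/0304010.

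[22] M. M. Crum, Quart. J. Math. 6 (1955) 121.

[23] K. K. Kim, O-K. Kwon, C. Park and H. Shin, arXiv:1407.6511.

[24] C. N. Pope and N. P. Warner, hep-th/0304132.
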